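\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gm}{\mathfrak m}
\newcommand{\Kbar}{\bar K}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Norm}{\mathsf N}
\newcommand{\NS}{\operatorname{NS}}
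\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\QM}{\operatorname{QM}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[Primitive Divisors and Totally Periodic Hypersurfaces]
{Primitive Divisors, Totally Periodic Hypersurfaces, and Vojta's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polarized endomorphism of a smooth projective variety $X$ over a number field, and let $D$ be an effective divisor. Assuming Vojta's conjecture, Silverman and Matsuzawa showed, under conditions on singularities, degrees or ramification, that the points of an orbit having no primitive prime divisor relative to $D$ are not Zariski dense. When $X$ has Picard number one or is rationally connected, or when $D$ is ample and irreducible, we replace these conditions by a necessary and sufficient one: $D$ is not totally invariant under an iterate of $f$. For arbitrary $X$ and $D$ the same condition implies that the Zsigmondy set of a dense orbit has Banach density zero. The main step is the unconditional construction of an equivariant birational model on which the pullbacks of $D$ have asymptotically negligible singularities.
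\end{abstract}

\maketitle

\section*{Introduction}

A prime is a \emph{primitive divisor} of a nonzero term $a_n$ of an integer sequence if it divides $a_n$ and no earlier nonzero term. The indices $n$ for which there is no such prime form the \emph{Zsigmondy set} of the sequence.

Silverman \cite{Sil13} studied the sequence $F(f^n(P))$, where $f$ is an endomorphism of $\PP^N$ of degree $d$, $F$ is a form, and rational points are written with coprime integer coordinates. He deduced from Vojta's conjecture that the points indexed by the Zsigmondy set are not Zariski dense, provided that $d\ge3$, that $F=0$ is a reduced normal crossings divisor, and that $\deg F>(N+1)(d-1)/(d-2)$. He left open the description of the pairs $(f,F)$ for which the conclusion fails. Our first theorem gives this description.

\begin{theorem}\label{thm:Q}
Let $f:\PP^N\to\PP^N$ be a morphism of degree $d\ge2$ over $\QQ$, let $F\in\ZZ[X_0,\dots,X_N]$ be a non-constant form, let $P\in\PP^N(\QQ)$, and let $\Zcal$ be the Zsigmondy set of $\bigl(F(f^n(P))\bigr)_{n\ge0}$.
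\begin{itemize}
\item[(a)] If $F\circ f^r$ and $F$ have the same zeros in $\PP^N(\bar\QQ)$ for some $r\ge1$, then $\Zcal$ contains every large integer.
\item[(b)] Otherwise, Vojta's conjecture \textup(Conjecture~\ref{conj:vojta}\textup) for blowups of $\PP^N$ implies that $\{f^n(P):n\in\Zcal\}$ is not Zariski dense.
\end{itemize}
\end{theorem}

In case (a) the reduced hypersurface $F=0$ has degree at most $N+1$, by the ramification formula, and it is a union of hyperplanes by \cite{LM2,MY}. So (b) applies, for every $f$, to all squarefree forms of degree at least $N+2$ and to all forms that are not products of linear forms over $\bar\QQ$. The form $X_0\cdots X_N$ and the power map show that $N+2$ is optimal.

For the general statement, let $(X,f,H)$ be a polarized dynamical system of degree $d>1$ over a number field $K$. We call an effective divisor $D$ \emph{totally periodic} if $f^{-r}(|D|)=|D|$ for some $r\ge1$. Relative to such a divisor every Zsigmondy set is cofinite (Proposition~\ref{prop:fresh}). Given $P\in X(K)$, we put
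\[
 \Pi_n=\sum_{\gp}\log\Norm\gp,
\]
the sum being over the primitive divisors of $f^n(P)$ relative to $D$. Precise definitions are in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $(X,f,H)$ be a polarized dynamical system of degree $d>1$ over a number field $K$. Let $D$ be an effective divisor that is not totally periodic, and let $P\in X(K)$ have Zariski dense orbit. Assume Vojta's conjecture for blowups of $X$.
\begin{itemize}
\item[(a)] The Zsigmondy set $\Zcal(\Ocal_f(P),D)$ has Banach density zero.
\item[(b)] Suppose that one of the following holds.
\begin{itemize}
\item[(i)] Some $K$-irreducible component of $D$ is not totally periodic, and its numerical class is an eigenvector of $(f^r)^*$ for some $r\ge1$.
\item[(ii)] $D$ is ample, and no iterate of $f$ maps a geometric component of $D$ onto a different one.
\end{itemize}
Then there are a constant $c>0$ and a proper closed subset $Z\subsetneq X$ such that
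\[
 \Pi_n\ge c\,d^n\qquad\text{whenever }f^n(P)\notin Z.
\]
In particular, $\{f^n(P):n\in\Zcal(\Ocal_f(P),D)\}$ is not Zariski dense.
\end{itemize}
\end{theorem}

Condition (i) is automatic if $\NS(X)$ has rank one, which is a standing hypothesis in \cite{Sil13}. It is also automatic if $X$ is rationally connected, because a power of $f^*$ is then a scalar on $\NS(X)_\RR$ \cite{MZ}. Condition (ii) holds for every geometrically irreducible ample divisor. The order of magnitude $d^n$ is best possible, since $\Pi_n\le h_D(f^n(P))+O(1)$. If the dynamical Mordell--Lang conjecture holds for $f$, then (b) shows that the Zsigmondy set is finite.

\begin{remark}
Both theorems are conditional. A proof of Vojta's conjecture has recently been announced \cite{OAI}; we have not checked it, and we keep the conjecture as a hypothesis. When neither (i) nor (ii) holds, we prove density zero but not Zariski non-density. The bound $\Pi_n\ge cd^n$ can be false in that case. Also, in contrast with the more special situation of \cite{Sil13}, the set $Z$ cannot be chosen independently of $P$, and the criterion does not extend to function fields. Examples are given in Section~\ref{sec:examples}.
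\end{remark}

After reviewing earlier work and fixing notation, we construct the equivariant model in Section~\ref{sec:model} and study heights on it in Section~\ref{sec:heights}. Vojta's conjecture is used only in Section~\ref{sec:proof}.

\section{Earlier Work on Dynamical Primitive Divisors}

On $\PP^1$, Ingram and Silverman \cite{IS} obtained finite Zsigmondy sets for periodic targets, and Gratton, Nguyen and Tucker \cite{GNT} treated wandering targets under the $abc$ conjecture. The general theorem of \cite{Sil13} assumes that $\NS(X)$ has rank one and that some $\Delta=((f^j)^*D)^{\mathrm{red}}$ has normal crossings and satisfies $\deg(K_X+\Delta)>d^j\deg D/(d-1)$.

The strongest later result that we know in higher dimension is due to Matsuzawa \cite{Mat}. For polarized maps it gives non-density when $D$ is ample, $D\cap f^{-i}(D)$ has codimension two for all $i\ge1$, and $e(D)<d$. Here $e(D)$ is the exponential growth rate of the largest local degree of $f^n$ at a point of $f^{-n}(D)$. These hypotheses imply (ii). They fail if $D$ has a periodic component or passes through a fixed point of local degree at least $d$. Matsuzawa's theorem also applies to non-polarized maps, which we do not consider.

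The central difficulty is that $D$ may contain totally invariant subvarieties, along which $(f^k)^*D$ can have multiplicity comparable to its degree. The same difficulty arises for integral points in orbits; see \cite{LY} and \cite[Question~5.2]{HX}. We show that all of the valuations responsible for it are fixed by a single iterate, and that they are monomial on a single equivariant model.

We rely on Yoshikawa's proof \cite{Yos} of Gongyo's conjecture, stated below as Theorem~\ref{thm:yos}. Fixed valuations go back to Favre and Jonsson \cite{FJ}. Constructing one with a prescribed center and extracting it equivariantly are steps in the work of Luo and Meng \cite{LM1} and of Yoshikawa, who also uses an averaging argument. Our use of the summation formula for multiplier ideals is modelled on Xu and Zhuang \cite{XZ}. On the arithmetic side, pulling back $D$ and bounding the early terms by their heights follows \cite{GNT,Sil13}, and discarding common factors by applying Vojta's conjecture on a blowup follows \cite{Sil05,Mat}.

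\section{Zsigmondy Sets, Heights, and Vojta's Conjecture}\label{sec:notation}

Throughout, $K$ is a number field and $X$ is a smooth, projective, geometrically irreducible $K$-variety of dimension $N\ge1$. A \emph{polarized dynamical system of degree $d>1$} consists of $X$, a morphism $f:X\to X$, and an ample $\RR$-divisor $H$ with $f^*H\sim dH$. We write $x_n=f^n(P)$, so that $h_H(x_n)=O(d^n)$. Heights are relative to $K$. Components of divisors are geometric unless we say otherwise.

Fix a model of $X$ over a ring of $S$-integers. A point $x\in X(K)\smallsetminus|D|$ \emph{meets $D$ at} $\gp\notin S$ if its reduction modulo $\gp$ lies on the closure of $D$.

\begin{definition}
A prime $\gp$ is a \emph{primitive divisor} of $x_n\notin|D|$ if $x_n$ meets $D$ at $\gp$ and no $x_i\notin|D|$ with $i<n$ does. The set $\Zcal(\Ocal_f(P),D)$ consists of those $n$ for which $x_n$ lies in $|D|$ or has no primitive divisor.
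\end{definition}

A change of model affects finitely many primes, hence finitely many $n$. A prime of a finite extension $K'$ is primitive exactly when the prime below it is, and $\Pi_n$ grows by a factor of at most $[K':K]$. We may therefore enlarge $S$ and $K$ freely.

Let $N_S^{(1)}(D,x)$ be the sum of $\log\Norm\gp$ over the primes at which $x$ meets $D$. Then
\begin{equation}\label{eq:triv}
 N^{(1)}_S(D,x)\le h_D(x)+O(1)\qquad\text{for }x\notin|D|.
\end{equation}

\begin{conjecture}[Vojta {\cite[Conjecture~22.5]{Voj}}]\label{conj:vojta}
Let $W$ be a smooth projective variety over a number field $K$, let $G$ be a reduced normal crossings divisor, let $L$ be a big divisor, and let $\e>0$. Then
\[
 N_S^{(1)}(G,x)\ge h_{K_W+G}(x)-\e h_L(x)-O(1)
\]
for all $x\in W(K)$ outside a proper closed subset.
\end{conjecture}

It is equivalent to take $L$ ample. By the conjecture \emph{for blowups of $X$} we mean this statement for all $W$ with a birational morphism to $X$, over finite extensions of $K$.

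The following divisors will supply the primitive primes.

\begin{definition}
A prime divisor $M$ is \emph{fresh of level $j\ge0$} if $j$ is the least integer with $f^j(M)\subset|D|$, and if $M\ne f^i(D')$ for every component $D'$ of $D$ and every $i\ge1$.
\end{definition}

\begin{proposition}\label{prop:fresh}
\textup{(a)} If $D$ is totally periodic, then $\Zcal(\Ocal_f(P),D)$ contains every large integer.

\textup{(b)} If a component $D_1$ of $D$ is not totally periodic, then some $f^{-i}(D_1)$ has a fresh component.

\textup{(c)} Let $M$ be fresh of level $j$. Then $M$ is not periodic, the coefficients of $(f^k)^*M$ are at most a constant $e$ independent of $k$, and no component of $f^{-k}(M)$ lies in $f^{-i}(|D|)$ for $0\le i<k+j$.
\end{proposition}

\begin{proof}
(a) The divisors $(f^r)^*D$ and $D$ have the same support. So apart from finitely many primes, $x_n$ meets $D$ at the same primes as $x_{n-r}$.

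(b) Suppose that the divisors $f^{-i}(D_1)$ had only finitely many components in all. Distinct components have disjoint nonempty sets of preimages, so $f^{-1}$ would permute them, and $D_1$ would be totally periodic. Thus there are infinitely many. On the other hand, for each component $D'$ of $D$, only finitely many of the divisors $f^i(D')$ are mapped into $|D|$ by an iterate, because the orbit of $D'$ either returns to $D$ finitely often or is finite.

(c) If $M$ were periodic, it would be a forward image of the component $f^j(M)$ of $D$. Hence, for a component $G$ of $f^{-k}(M)$, the divisors $G,f(G),\dots,f^k(G)$ are distinct. The coefficient of $G$ is therefore at most the product of all ramification indices of $f$. The last assertion is immediate from the definition.
\end{proof}

\section{Valuations and Equivariant Models}\label{sec:model}

In this section we work over the countable field $\Kbar$ and use the terminology of \cite{KM}. We write $A=A_X$ for the log discrepancy.

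\begin{theorem}\label{thm:model}
Let $(X,f,H)$ be a polarized dynamical system of degree $d$, and let $\Gamma$ be an effective divisor on $X$. There are an iterate $g=f^m$, of degree $q=d^m$, a birational morphism $\pi:Y\to X$ with $Y$ projective, $\QQ$-factorial and klt, and a reduced divisor $B$ containing all $\pi$-exceptional divisors, with the following properties.
\begin{itemize}
\item[(a)] $g$ lifts to a polarized endomorphism $g_Y$ of $Y$, and $g_Y^*E=qE$ for each component $E$ of $B$.
\item[(b)] $(Y,B)$ is log canonical. The strict transform of a component of $\Gamma$ lies in $B$ if that component is totally periodic, and otherwise it contains no lc center of $(Y,B)$.
\item[(c)] If an effective $\QQ$-divisor $M$ on $Y$ contains no lc center of $(Y,B)$, then there are numbers $\e_k\to0$ such that
\[
 v\bigl((g_Y^k)^*M\bigr)\le\e_k\,q^kA(v)\quad\text{for every divisorial valuation }v.
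\]
\item[(d)] Every $M$ as in \textup{(c)} is nef, and $-(K_Y+B)$ is nef.
\end{itemize}
\end{theorem}

During the proof we replace $f$ by iterates without changing notation. Since $d^N=\deg f$ is an integer, we may suppose that $f^*L\sim dL$ for a very ample divisor $L$ \cite[Lemma~2.3]{NZ}. Let $R_k$ be the ramification divisor of $f^k$, and put $\Delta_k=R_k/(d^k-1)$.

\begin{theorem}[Yoshikawa {\cite[Theorem~1.4]{Yos}}]\label{thm:yos}
For a polarized endomorphism of a smooth complex projective variety, the pair $(X,\Delta_r)$ is log canonical for some $r\ge1$.
\end{theorem}

We may thus assume that $(X,\Delta_1)$ is log canonical.

Let $\Vcal$ be the set of real valuations $v$ of $\Kbar(X)/\Kbar$ with $A(v)<\infty$, with the topology of pointwise convergence. We use the following standard facts \cite[\S\S3--5]{JM}. The function $A$ is lower semicontinuous, and $v(G)\le A(v)\,(G\cdot L^{N-1})$ for every effective divisor $G$. Hence the sets $\{A\le c\}$ are compact and metrizable.

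If $(X',E')$ is a log resolution of $R_1$, the valuations that are monomial along strata of $E'$ form a finite cone complex $\QM$. On each cone $A$ is linear, and $v\mapsto v(G)$ is concave and rational piecewise linear. Every $v$ with $A(v)=v(\Delta_1)$ lies in $\QM$. A point of $\QM$ is determined by its values on the ideals of the strata, and each of these values has the form $v(\mathfrak a)-v(\mathfrak b)$ for fixed ideals $\mathfrak a,\mathfrak b$ on $X$. So there are finitely many effective divisors $G_i$ on $X$ such that
\[
 \Psi(v)=\bigl(v(G_i)\bigr)_i\quad\text{is injective on }\QM.
\]

Define $\Phi:\Vcal\to\Vcal$ by $(\Phi v)(b)=d^{-1}v(f^*b)$. The ramification formula (see \cite[Lemma~3.2]{Yos}) reads
\begin{equation}\label{eq:ram}
 d^kA(\Phi^kv)=A(v)+v(R_k).
\end{equation}
It follows that $\Phi$ is surjective and that $A(\Phi v)\le A(v)$. Hence $v(\Delta_k)\le A(v)$ for all $k$. We study the closed set
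\begin{align*}
 \Omega&=\{v\in\Vcal: A(\Phi^kv)=A(v)\text{ for all }k\}\\
 &=\{v\in\Vcal:v(\Delta_k)\ge A(v)\text{ for all }k\}.
\end{align*}
It is $\Phi$-stable, contains the periodic points of $\Phi$, and does not change when $f$ is iterated. It lies in $\QM$, and by concavity \emph{its intersection with each cone is convex}. Put $\Omega_1=\Omega\cap\{A=1\}$.

The map $\Phi$ does not increase the distance
\[
 \rho(v,w)=\sup\bigl\{|v(s)-w(s)|/l : l\ge1,\ 0\ne s\in H^0(X,lL)\bigr\}.
\]
By \cite[Theorem~B]{BFJ}, the functions $v\mapsto v(s)/l$ are uniformly Lipschitz on $\QM$. So $\rho$ induces the usual topology on the compact set $\Omega_1$. We write $v\ge w$ if $v(s)\ge w(s)$ for all such $s$. This implies $v(G)\ge w(G)$ for every effective divisor $G$.

\begin{lemma}\label{lem:isom}
$\Phi$ restricts to a bijective isometry of $\Omega_1$. If $w\in\Omega_1$, $v\in\Vcal$ and $\Phi v=\Phi w$, then $v=w$.
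\end{lemma}

\begin{proof}
Put $V_l=H^0(X,lL)$. For $\chi=\min(v,w)$ with $v,w\in\Vcal$, the average order
\[
 \av(\chi)=\lim_{l\to\infty}\frac1{l\dim V_l}\int_0^\infty\dim\{s\in V_l:\chi(s)\ge t\}\,dt
\]
exists \cite[\S2]{BJ} and is $\rho$-continuous in $v$ and $w$. It has two further properties:
\begin{gather}
 \av\bigl(\min(\Phi v,\Phi w)\bigr)\le\av\bigl(\min(v,w)\bigr),\label{eq:av1}\\
 \av\bigl(\min(v,w)\bigr)\ge\av(w)\quad\Longrightarrow\quad v\ge w.\label{eq:av2}
\end{gather}
For \eqref{eq:av1}, choose $d^N$ sections $s_i\in V_c$ that are linearly independent over $f^*\Kbar(X)$. Then
\[
 \bigoplus_i s_i\cdot f^*\{s\in V_l:\min(\Phi v,\Phi w)(s)\ge t\}\subset\{s\in V_{dl+c}:\chi(s)\ge dt\},
\]
and we integrate. For \eqref{eq:av2}, suppose that $v(s)<w(s)$. Choose $C$ with $v\le Cl$ on $V_l\smallsetminus0$ for all $l$, and an integer $b$ with $b(w(s)-v(s))\ge C+1$. The nonzero elements of $s^{bl}V_l$ have $w\ge bl\,w(s)$ and $v\le bl\,w(s)-l$. In their degree, which is a fixed multiple of $l$, the integrands for $w$ and $\chi$ therefore differ by at least $\dim V_l$ on an interval of length $l$. Hence $\av(\chi)<\av(w)$.

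Let $\Omega'=\bigcap_k\Phi^k(\Omega_1)$. A surjective non-expanding self-map of a compact metric space is an isometry. So $\Phi$ is a bijective isometry of $\Omega'$, and there are $k_i\to\infty$ with $\Phi^{k_i}\to\mathrm{id}$ on $\Omega'$. By \eqref{eq:av1} this forces $\av(\Phi w')=\av(w')$ for $w'\in\Omega'$. Then \eqref{eq:av1} and \eqref{eq:av2} give
\begin{equation}\label{eq:back}
 w'\in\Omega'\ \text{ and }\ \Phi v\ge\Phi w'\quad\Longrightarrow\quad v\ge w'.
\end{equation}

Let $w_0\in\Omega_1$, and let $w_0'\in\Omega'$ be a limit point of $\Phi^{k_i}w_0$. Since also $\Phi^{k_i}w'_0\to w'_0$, \eqref{eq:av1} gives $\av(\min(w_0,w_0'))\ge\av(w_0')$. So $w_0\ge w_0'$. Choose backward $\Phi$-orbits $(w_j)$ in $\Vcal$ and $(w_j')$ in $\Omega'$. By \eqref{eq:back} we have $w_j\ge w_j'$ for all $j$. If $w_j\in\Omega_1$, then \eqref{eq:ram} gives
\[
 1\le A(w_{j+1})=d-w_{j+1}(R_1)\le d-w'_{j+1}(R_1)=1,
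\]
so $w_{j+1}\in\Omega_1$. Thus $w_0\in\Omega'$, and $\Omega'=\Omega_1$.

Finally, if $\Phi v=\Phi w$, then $v\ge w$ by \eqref{eq:back}. For effective $G$, the divisor $f^*f_*G-G$ is effective, and $v$ and $w$ agree on $f^*f_*G$. Hence $v(G)=w(G)$.
\end{proof}

The closure $\Gcal$ of $\{\Phi^k:k\ge1\}$ in the isometry group of $\Omega_1$ is therefore a compact abelian group.

\begin{lemma}\label{lem:lie}
$\Gcal$ is a Lie group.
\end{lemma}

\begin{proof}
It suffices to show that every closed subgroup $\Gcal_0$ in a small enough neighborhood of the identity is trivial. We adapt Bochner's averaging argument.

Subdivide $\QM$ so that $\Psi$ is linear on each cone. The intersections of the cones with $\Omega_1$ are finitely many compact convex sets, which we call cells, and we use $\Psi$ as a coordinate on each. A cell that meets the relative interior of another cell contains it. So the relative interior of a maximal cell is open in $\Omega_1$. Inside it, choose concentric balls $U_1\subset U_2\subset U_3$ of radii $r$, $2r$, $3r$.

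For $\gamma\in\Gcal$, each coordinate of $\delta_\gamma=\Psi\circ\gamma-\Psi$ is concave on every cell, since $(\gamma v)(G_i)$ is a limit of functions $d^{-k}v((f^k)^*G_i)$. Also $\delta_\gamma\to0$ uniformly as $\gamma\to1$. A concave function bounded in absolute value by $\eta$ on $U_3$ is $(2\eta/r)$-Lipschitz on $U_2$. So we may assume that, for all $\gamma\in\Gcal_0$ and in every maximal cell, $\gamma U_1\subset U_2$ and $\delta_\gamma$ is $\frac12$-Lipschitz on $U_2$.

The map $\int_{\Gcal_0}\Psi\circ\gamma\,d\gamma$ is then $\Gcal_0$-invariant and injective on $U_2$. Hence $\Gcal_0$ fixes $U_1$ pointwise. A concave function that vanishes on $U_1$ is nonpositive on the whole cell. Thus $\Psi\circ\gamma\le\Psi$ coordinatewise on $\Omega_1$ for every $\gamma\in\Gcal_0$. Applying this to $\gamma^{-1}$ as well, we get $\Psi\circ\gamma=\Psi$, so $\gamma=1$.
\end{proof}

After a further iteration $\Gcal$ is connected. Every periodic point of $\Phi$ is then fixed, so the set $\Fix\subset\Omega$ of fixed points is the same for all iterates.

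\begin{proof}[Proof of Theorem~\ref{thm:model}]
\emph{Step 1: the model.} Let $(X',E')$ be a log resolution of $R_1+\Gamma$. A point $v\in\QM$ is fixed if and only if $A(\Phi v)=(\Phi v)(\Delta_1)$ and $\Psi(\Phi v)=\Psi(v)$. By \eqref{eq:ram} these are rational piecewise linear conditions on $v$. After blowing up strata, we may assume that $\Fix$ is a union of cones of $\QM$. Let $B'$ be the sum of the components $E$ of $E'$ with $\operatorname{ord}_E\in\Fix$, and let $E''$ be the sum of the remaining exceptional divisors.

For small rational $\delta>0$, the crepant pullback of $(1-\delta)\Delta_1$ to $X'$ has all coefficients less than $1$, and it has coefficient $1-\delta A(E)>0$ along each $E\subset B'$. Raising the coefficients along $E''$ gives a klt boundary $\Theta'$ such that $K_{X'}+\Theta'$ is numerically equivalent over $X$ to an effective divisor with support $E''$. Run the $(K_{X'}+\Theta')$-MMP with scaling over $X$ \cite{BCHM}. It is an isomorphism outside $E''$, and it contracts $E''$ by the negativity lemma. Let $\pi:Y\to X$ be the result, and let $B$ be the image of $B'$. Then
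\begin{equation}\label{eq:iso}
 Y\cong X'\text{ near the generic point of the center of every }v\in\Fix.
\end{equation}

\emph{Step 2: lifting $f$.} Choose an effective exceptional divisor $J$ with $-J$ ample over $X$ \cite[Lemma~2.62]{KM}. Let $Y_1\to Y$ be the normalization of $Y$ in the field extension defined by $f$. It comes with a birational morphism to the source $X$ of $f$. By Lemma~\ref{lem:isom}, the only divisor of $Y_1$ above a component $E$ of $B$ is $E$ itself, with ramification index $d$. So $Y_1$ and $Y$ are isomorphic in codimension one over $X$, and $-dJ$ is relatively ample on both. Hence $Y_1=Y$. The lift $f_Y$ is polarized by $H_Y=l\pi^*L-J$ for large $l$, which proves (a).

\emph{Step 3: $\Omega=\Fix$.} Write $A_Y(v)=A(v)-v(K_{Y/X})$. As $Y$ is klt, $A_Y\ge cA$ for some $c>0$. The divisors
\[
 \Delta_{k,Y}=\pi^*\Delta_k-K_{Y/X}
\]
satisfy $\Delta_{k,Y}\ge B$, and $v(\Delta_{k,Y})\le A_Y(v)$, with equality for all $k$ exactly when $v\in\Omega$. In particular, the points of $\Omega$ have finitely many centers on $Y$, and $f_Y$ permutes these centers by Lemma~\ref{lem:isom}.

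Let $w\in\Omega_1$, and let $(\Ocal,\gm)$ be the local ring of $Y$ at the generic point of its center. We will find $u\in\Fix$ with the same center. By \eqref{eq:iso}, $w$ then lies in the same open cone of $\QM$ as $u$, so $w\in\Fix$. Since iteration does not change $\Fix$, we may assume for this purpose that $f_Y$ fixes the center.

Put $a=A_Y(w)$. The set
\[
 \Kcal=\{u\in\Omega: A_Y(u)=a\text{ and }u\ge0\text{ on }\Ocal\}
\]
is compact and $\Phi$-stable, and it contains $\Gcal w$. For a probability measure $\mu$ on $\Kcal$ and $0\ne b\in\Ocal$, write $\mu(b)=\int u(b)\,d\mu(u)$. The Haar measure $\mu_0$ of the orbit $\Gcal w$ is $\Phi$-invariant, and $\mu_0(b)>0$ for $b\in\gm$. Choose weights $c_b>0$ such that $\sum_bc_bu(b)$ converges uniformly on $\Kcal$. Among the invariant probability measures with $\mu(b)\ge\mu_0(b)$ for all $b$, let $\mu$ maximize $\sum_bc_b\mu(b)$. We claim that
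\[
 \Kcal'=\{u\in\Kcal:u(b)\ge\mu(b)\text{ for all }b\}\quad\text{is not empty.}
\]

Take nonzero $b_1,\dots,b_l\in\gm$ and an integer $n\ge1$. Put $n_i=\lceil n/\mu(b_i)\rceil$ and $\mathfrak c=(b_1^{n_1},\dots,b_l^{n_l})$. The summation formula for multiplier ideals on $\QQ$-Gorenstein varieties (\cite[Theorem~3.2]{Tak}, \cite[Corollary~2]{JoM}) says that
\[
 \mathcal J(\mathfrak c^{a/n})=\sum_{t_1+\dots+t_l=a/n}\mathcal J\bigl(b_1^{n_1t_1}\cdots b_l^{n_lt_l}\bigr).
\]
For each summand we have $\sum n_it_i\mu(b_i)\ge a$. So some $u\in\Kcal$ satisfies $\sum n_it_iu(b_i)\ge A_Y(u)$, and the summand lies in $\gm$. Thus $\mathcal J(\mathfrak c^{a/n})\subset\gm$. This gives a divisorial valuation $v$, nonnegative on $\Ocal$, with $A_Y(v)=a$ and $v(\mathfrak c)\ge n$. In particular $v(b_i)\ge n/n_i$.

Let $n\to\infty$, and then let the $b_i$ exhaust $\gm\smallsetminus0$. By compactness we obtain $u\in\Vcal$ with $A_Y(u)\le a$ and $u(b)\ge\mu(b)$ for all nonzero $b\in\Ocal$. Taking for $b$ a local equation of a multiple of $\Delta_{k,Y}$, we find that $u(\Delta_{k,Y})\ge a\ge A_Y(u)$. So $u\in\Omega$ and $A_Y(u)=a$, which proves the claim.

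The invariance of $\mu$ gives $\mu(f_Y^*b)=d\mu(b)$. So the compact set $\Kcal'$ is $\Phi$-stable, and it carries an invariant probability measure $\mu'$. Then $\mu'(b)\ge\mu(b)$ for all $b$, and equality holds by maximality. Hence $\mu'$-almost every $u$ satisfies $u(b)=\mu(b)$ for all $b$. Such a $u$ is fixed by $\Phi$ and is positive on $\gm$, as required.

\emph{Step 4: proof of \textup{(b)}.} We have $A_{Y,B}(v)\ge A_Y(v)-v(\Delta_{k,Y})\ge0$. By Step~3 and \eqref{eq:iso}, the points of $\Omega$ are monomial along normal crossing strata of $B$. Hence $(Y,B)$ is log canonical and $\Omega=\{A_{Y,B}=0\}$. If a component $M$ of $\Gamma$ is totally periodic, then $(f^r)^*M=d^rM$ for some $r$, by comparing degrees. So $\operatorname{ord}_M$ is periodic, hence fixed, and the strict transform of $M$ lies in $B$. Otherwise, by (a), $M$ gives a component of $E'$ outside $B'$. This contains no stratum of $B'$, and we conclude by \eqref{eq:iso}.

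\emph{Step 5: proof of \textup{(c)}.} The pair $(Y,B+cM)$ is log canonical for some $c>0$, so $c\,v(M)\le A_{Y,B}(v)$ for all $v$. It is therefore enough to show that $A_{Y,B}(\Phi^kv)\to0$ uniformly on $\{A=1\}$. Note that $A_{Y,B}(v)=A(v)-v(K_{Y/X}+B)$, where the last term is continuous and $\Phi$-invariant.

Suppose that $A(v_k)=1$ and $A_{Y,B}(\Phi^kv_k)\ge\e>0$ for infinitely many $k$. Put $l=\lfloor\sqrt k\rfloor$. The numbers $A(\Phi^jv_k)$ are non-increasing in $j$ and lie in $[0,1]$. So some $v_k'=\Phi^jv_k$ with $j\le k$ satisfies $A(v'_k)-A(\Phi^lv'_k)\le1/l$, and we still have $A_{Y,B}(v'_k)\ge\e$. Along a subsequence, $v'_k\to w$ and $A(v'_k)\to a$. By \eqref{eq:ram}, $w(\Delta_i)=a\ge A(w)$ for every $i$. Thus $w\in\Omega$ and $A(w)=a$. But then $A_{Y,B}(w)\ge\e$, contrary to Step~4.

\emph{Step 6: proof of \textup{(d)}.} The operator $T=d^{-1}f_Y^*$ on $\NS(Y)_\RR$ maps the nef cone onto itself and fixes the ample class $H_Y$. So it generates a relatively compact group, and $T^k\to1$ along a sequence $k\to\infty$. Scale $H_Y$ to be Cartier, and fix $t>0$. By (c), the pair $(Y,td^{-k}(f_Y^k)^*M)$ is klt for large $k$. The cone theorem then shows that $K_Y+tT^kM+2NH_Y$ is nef. Letting $T^k\to1$ and then $t\to\infty$, we see that $M$ is nef.

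The effective divisor $\Delta_{k,Y}-B$ has value $0$ at every point of $\Omega$, so it contains no lc center and is nef. Moreover
\[
 (d^k-1)(\Delta_{k,Y}-B)\equiv(K_Y+B)-(f_Y^k)^*(K_Y+B).
\]
Dividing by $d^k$ and letting $T^k\to1$ shows that $-(K_Y+B)$ is nef.
\end{proof}

\section{Heights Along a Dense Orbit}\label{sec:heights}

We return to the original map $f$. Take $g=f^m$, $Y$ and $B$ from Theorem~\ref{thm:model}, all defined over $K$, and write $M_Y$ for the strict transform of a divisor $M$. Put $T=q^{-1}g_Y^*$. After replacing $m$ by a multiple, the closure $\Tcal$ of the powers of $T$ is a compact connected torus.

Let $P$ have dense orbit. Then the $g$-orbit of each $x_n$ is dense, so $x_n$ lies outside the $g$-stable set $\pi(B)$. Hence $x_n$ has a unique lift $y_n\in Y(K)$, and $y_{n+m}=g_Y(y_n)$.

\begin{proposition}\label{prop:heights}
\textup{(a)} There are classes $\alpha_n\in\NE(Y)$ with $\alpha_{n+m}=\alpha_n\circ T$ such that, for every divisor $E$ on $Y$,
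\[
 h_E(y_n)=d^n\bigl(\alpha_n\cdot E+o(1)\bigr).
\]
\textup{(b)} If $M$ is a non-periodic prime divisor on $X$, then for each $i$ the function $\theta\mapsto\alpha_i\cdot\theta M_Y$ is not identically zero on $\Tcal$.
\end{proposition}

\begin{proof}
(a) Choose divisors $E_l$ forming a basis of $\NS(Y)_\RR$, and define linear forms by $\beta_n(E_l)=d^{-n}h_{E_l}(y_n)$. A numerically trivial $\QQ$-divisor on $Y$ is a pullback from $X$, so its height at $y_n$ is $O(d^{n/2})$ \cite[Theorem~B.5.9]{HS}. Hence $\beta_{n+m}=\beta_n\circ T+O(d^{-n/2})$. The limits $\alpha_i=\lim_k\beta_{i+km}\circ T^{-k}$ therefore exist and satisfy both formulas. They are nonnegative on ample classes, so they lie in $\NE(Y)$.

(b) Suppose the contrary. Put $M_k=(g_Y^k)^*M_Y$, and consider only indices $n\equiv i\pmod m$. Then $h_{M_k}(y_n)=o(d^n)$ for each $k$.

The $M_k$ have no common components and are defined over a single number field. The divisor class group over that field is finitely generated. So there is a non-constant rational function $t$ whose divisor is a combination of the $M_k$. Let $\mathcal L$ be the algebraic closure in $\Kbar(X)$ of the field generated by all $t\circ g^k$. Then $g^*\mathcal L\subset\mathcal L$, and $\mathcal L$ is algebraic over the field generated by finitely many of the $t\circ g^k$.

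Choose a smooth morphism $\varphi:U\to V$ with irreducible fibers, where $U\subset X$ is open and dense and $V$ is affine with function field $\mathcal L$. For $x_n\in U$, let $W_n\subsetneq X$ be the closure of the fiber through $x_n$. After shrinking $U$ and $V$, the $W_n$ have constant degree, the Chow point of $W_n$ is the value of a morphism at $\varphi(x_n)$, and
\[
 h\bigl(\varphi(x_n)\bigr)\le C\sum_{k\le r}h_{M_k}(y_n)+O(1)
\]
for some $C$ and $r$. Thus the Chow point of $W_n$ has height $o(d^n)$.

If $x_n$ and $x_{n+km}$ lie in $U$, then $g^k(W_n)=W_{n+km}$. Indeed, for a regular function $b$ on $V$, the function $b\circ\varphi\circ g^k$ lies in $\mathcal L$ and is regular at $x_n$. By flatness it comes from a function regular at $\varphi(x_n)$, so it is constant on $W_n$. This gives one inclusion, and the dimensions agree.

The normalized canonical height of subvarieties satisfies $\hat h(g(W))=q\hat h(W)$ \cite[\S2]{Zha}. In fixed dimension and degree, it differs by a bounded amount from a positive multiple of the height of the Chow point. So $\hat h(W_n)$ is both a constant multiple of $d^n$ and $o(d^n)$, and it must vanish. By Northcott's theorem there are only finitely many $W_n$. This contradicts the density of the $g$-orbit of $x_i$.
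\end{proof}

\section{Primitive Divisors and Vojta's Conjecture}\label{sec:proof}

We keep the notation of Section~\ref{sec:heights} and assume Vojta's conjecture for blowups of $X$.

\begin{proposition}\label{prop:key}
Let $M$ be a component of $\Gamma$ that is fresh of level $j$, and let $e$ be as in Proposition~\textup{\ref{prop:fresh}(c)}. For every $\e>0$ there is a proper closed subset $Z_\e\subsetneq X$ such that
\[
 \Pi_n\ge d^{n-j}\bigl(e^{-1}\alpha_{n-j}\cdot M_Y-\e\bigr)\qquad\text{whenever }x_n\notin Z_\e.
\]
\end{proposition}

\begin{proof}
We may assume that $M$ is defined over $K$. Fix $k=ml$ with $l$ large. Below, $C$ and $C'$ are independent of $k$, while implied constants may depend on $k$.

Choose a smooth projective $W$ over $K$, with a birational morphism to $X$ factoring through $Y$, on which the strict transforms of the components of $\bigcup_{i\le k+j}f^{-i}(|D|)$ are smooth and pairwise disjoint. Let $G$ be the reduced strict transform of $f^{-k}(M)$, and put $Q=K_{W/X}$. Each exceptional divisor $E$ occurs in $Q$ with coefficient $A(E)-1\ge A(E)/2$. So Theorem~\ref{thm:model}(b,c) shows that, on $W$,
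\begin{equation}\label{eq:div}
 (g_Y^l)^*M_Y\le eG+2\e_ld^kQ.
\end{equation}

We identify points outside a proper closed subset of $X$ with their lifts. For $x$ outside such a subset, Vojta's conjecture for $(W,G)$ gives
\begin{equation}\label{eq:voj}
 N_S^{(1)}(G,x)\ge h_G(x)+h_Q(x)-Ch_H(x)-O(1),
\end{equation}
where $C$ is chosen so that $K_X+(C-1)H$ is ample. By \eqref{eq:triv}, this implies
\begin{equation}\label{eq:Q}
 h_Q(x)\le Ch_H(x)+O(1).
\end{equation}
Let $\Sigma(x)$ be the set of primes at which $x$ meets $G$ but not $Q$. Again outside a proper closed subset,
\begin{align*}
 \sum_{\gp\in\Sigma(x)}\log\Norm\gp
 &\ge N_S^{(1)}(G,x)-h_Q(x)-O(1)\qquad\text{by \eqref{eq:triv},}\\
 &\ge h_G(x)-Ch_H(x)-O(1)\qquad\text{by \eqref{eq:voj},}\\
 &\ge e^{-1}h_{M_Y}\bigl(g_Y^l(x)\bigr)-C(1+2\e_ld^k)h_H(x)-O(1),
\end{align*}
where the last line uses \eqref{eq:div} and \eqref{eq:Q}.

The pullback of $(f^{k+j})^*D$ to $W$ contains $G$. For $i<k+j$, Proposition~\ref{prop:fresh}(c) shows that the pullback of $(f^i)^*D$ is supported on $Q$ and on divisors disjoint from $G$. So, after enlarging $S$, at each $\gp\in\Sigma(x)$ the point $f^{k+j}(x)$ meets $D$, while the points $f^i(x)$ with $i<k+j$ do not.

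Let $Z_\e$ be the image under $f^{k+j}$ of the closed sets excluded so far. For $x_n\notin Z_\e$, take $x=x_{n-j-k}$. A prime in $\Sigma(x)$ is primitive for $x_n$ unless some $x_i\notin|D|$ with $i<n-j-k$ meets $D$ there. By \eqref{eq:triv}, such primes contribute at most $C'd^{n-j-k}$. Since $h_H(x)\le C'd^{n-j-k}$, Proposition~\ref{prop:heights}(a) gives
\[
 \Pi_n\ge d^{n-j}\Bigl(e^{-1}\alpha_{n-j}\cdot M_Y-CC'(d^{-k}+2\e_l)-C'd^{-k}-o(1)\Bigr).
\]
Take $l$ large in terms of $\e$, and add finitely many points to $Z_\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Proposition~\ref{prop:fresh}(b) there is a fresh divisor $M$, say of level $j$. Take $\Gamma=M$. For $0\le i<m$, the real analytic function $\tau_i(\theta)=\alpha_i\cdot\theta M_Y$ on $\Tcal$ is nonnegative because $M_Y$ is nef. It is not identically zero, by Proposition~\ref{prop:heights}(b). So the Haar measure of $\{\tau_i\le\eta\}$ tends to $0$ with $\eta$. We have $\alpha_{i+km}\cdot M_Y=\tau_i(T^k)$, and translation by $T$ on $\Tcal$ is uniquely ergodic. Hence the upper Banach density of
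\[
 I_\eta=\{n:\alpha_{n-j}\cdot M_Y\le\eta\}
\]
tends to $0$ with $\eta$.

By Proposition~\ref{prop:key} with $\e=\eta/2e$, the Zsigmondy set lies in $I_\eta\cup\{n:x_n\in Z_\e\}$. The times at which a dense orbit visits a proper closed subset have Banach density zero \cite{BGT}. Letting $\eta\to0$ proves (a).

(b) It suffices to find an effective divisor $M$, whose components are fresh of one level, such that
\begin{equation}\label{eq:pos}
 \alpha_i\cdot\theta M_Y>0\qquad\text{for all $\theta\in\Tcal$ and $0\le i<m$}
\end{equation}
on the model attached to $\Gamma=D+M$. Indeed, by compactness $\alpha_n\cdot M_Y$ is then bounded below by a positive constant. For each $n$ some component of $M$ accounts for a fixed proportion of this, and we apply Proposition~\ref{prop:key} to all of the components.

Assume (i), and let $D_1$ be the given $K$-component. Let $M$ be the sum of the $K$-conjugates of a fresh component of some $f^{-a}(D_1)$. Then $f^a_*M$ is a multiple of $D_1$. Since $f_*=(\deg f)(f^*)^{-1}$ on $\NS(X)_\RR$, the class of $M$ is proportional to $(f^a)^*D_1$. So $\pi^*M$ is periodic under $T$. The same holds for $M_Y$, because $T$ fixes the exceptional divisors. As $\Tcal$ is connected, it fixes $M_Y$. Now \eqref{eq:pos} follows from Proposition~\ref{prop:heights}(b), since the components of $M_Y$ are nef.

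Assume (ii). Let $M$ be obtained from $D$ by deleting the totally periodic components. If a component of $M$ is periodic, then its class is an eigenvector of some $f^r_*$, and (i) holds over a finite extension of $K$. So we may suppose that all components of $M$ are fresh of level $0$. Write $\pi^*D=M_Y+B_D$, where $B_D$ is effective and supported on $B$. With $J$ as in Step~2 and rational numbers $0<\eta\ll\delta\ll\e\ll1$, put
\[
 \Theta=(1-\delta)B-\delta K_{Y/X}-\e B_D+\eta J.
\]
This divisor is effective. The pair $(Y,\Theta)$ is klt, because
\[
 A_{Y,\Theta}(v)\ge(1-\delta)A_{Y,B}(v)+\delta A(v)-\eta\,v(J)>0.
\]
By Theorem~\ref{thm:model}(d), the divisor
\[
 \e M_Y-(K_Y+\Theta)=-(1-\delta)(K_Y+B)+\pi^*(\e D-\delta K_X)-\eta J
\]
is ample. So $K_Y+\Theta$ is negative on the nonzero elements of the face $\NE(Y)\cap M_Y^\perp$. By the cone theorem, this face is spanned by finitely many extremal rays, each isolated among the extremal rays of $\NE(Y)$. The connected group $\Tcal$ preserves $\NE(Y)$ and the $H_Y$-degree, so it fixes this face pointwise.

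If \eqref{eq:pos} failed, then some $\alpha_i\circ\theta$ would lie in this face, and hence so would the whole $\Tcal$-orbit of $\alpha_i$. Since the components of $M_Y$ are nef, this contradicts Proposition~\ref{prop:heights}(b).
\end{proof}

Theorem~\ref{thm:Q}(a) is a case of Proposition~\ref{prop:fresh}(a). Theorem~\ref{thm:Q}(b) is trivial if the orbit is not dense, and otherwise it follows from Theorem~\ref{thm:main}(b) under condition (i).

\section{Examples and a Remaining Question}\label{sec:examples}

\begin{example}
The exceptional set must depend on $P$. On $\PP^2$ take $f=[X_1^2,X_0^2,X_2^2]$, $F=X_0-3X_2$, and $P=[2,2^{2^l},1]$ with $l$ odd. For even $n>l$, the terms of index $n$ and $n-l$ both equal $2^{2^n}-3$. So the Zsigmondy set indexes infinitely many points on the curve $y=x^{2^l}$. As $l$ varies, these curves are Zariski dense.
\end{example}

\begin{example}
The criterion fails over $\mathbb C(t)$. For the squaring map on $\PP^2$, the point $[2,t,1]$ has dense orbit and positive canonical height, but the form $X_0-3X_2$ takes only constant values along the orbit.
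\end{example}

\begin{example}
The lower bound in Theorem~\ref{thm:main}(b) needs some hypothesis. Let $E$ be an elliptic curve with complex multiplication by $\ZZ[i]$, let $a=2+i$, and let $f=(a,\bar a)$ act on $E\times E$, so that $d=5$. Let $P=(Q,Q)$ with $Q$ of infinite order. The orbit meets every curve in a finite set, by the theorems of Faltings and of Skolem--Mahler--Lech. Let $D_1$ be the diagonal, and take the ample divisor $D=D_1+f^*D_1$. For $n\ge2$, the point $x_{n+1}$ meets $D_1$ at every primitive divisor of $x_n$. Hence
\[
 \Pi_n\le h_{D_1}(x_{n+1})+O(1)=O\bigl(|a^{n+1}-\bar a^{n+1}|^2\bigr).
\]
Since $a/\bar a$ is not a root of unity, $\liminf\Pi_n/5^n=0$.
\end{example}

In the last example there are infinitely many $n$ for which the whole primitive part is smaller than the error term in Vojta's inequality on $X$. Our method says nothing about such indices, and we leave the following open.

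\begin{question}
Suppose that $D$ is not totally periodic and that neither (i) nor (ii) holds. Does Vojta's conjecture still imply that $\{f^n(P):n\in\Zcal(\Ocal_f(P),D)\}$ is not Zariski dense?
\end{question}

\end{document}
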